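\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\renewcommand{\O}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\HT}{\mathrm{HT}}
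\newcommand{\alg}{\mathrm{alg}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}

\title{Cusps of $p$-adic Lie towers at infinite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Heuer described the modular curve at infinite level near its cusps by perfectoid Tate parameter spaces, on which the Hodge--Tate period map is locally constant. We treat the same problem for an arbitrary $p$-adic Lie tower over a smooth variety over a $p$-adic field. The monodromy of a small polydisc around an algebraic point, on the boundary or not, has as its Lie algebra the smallest $\Q_p$-Lie algebra that contains the positive Hodge--Tate weight spaces at that point. We deduce the Zariski closure of the image of the period map on each component. As applications, we decide which towers have Tate parameter spaces, find their optimal radius when inertia is saturated, and construct them at the boundary of every Shimura variety for every prime.
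\end{abstract}
\maketitle

\section{Introduction}
\subsection{Cusps of $p$-adic Lie towers at infinite level}
Fix a prime $p$ and a finite extension $k$ of $\Q_p$, which we enlarge whenever convenient. Let $G_k$ be its absolute Galois group and $C$ the completion of $\bar k$. Let $X^*$ be a smooth geometrically connected variety over $k$ of dimension $d\geq1$, and let $X\subseteq X^*$ be the complement of a strict normal crossings divisor. By a \emph{$p$-adic Lie tower} over $X$ we mean a continuous homomorphism from $\pi_1(X)$ to a compact $p$-adic Lie group $K$. Normalising $X^*$ in the associated finite covers, analytifying over $C$ and taking the limit in diamonds, we obtain the space at infinite level
\[\X^*_\infty\to\X^*.\]

The basic example is the modular curve, with $K=\GL_2(\Z_p)$. Heuer's theorem \cite[Thm.~1.1]{Heu} says that over the residue disc of a cusp, $\X_\infty^*$ is
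\[(\underline{\GL_2(\Z_p)}\times\D_\infty)/\Z_p,\]
where $\D_\infty$ is the perfectoid open disc with coordinate $q^{1/p^\infty}$, and that the Hodge--Tate period map is constant on each copy of $\D_\infty$. His proof uses the Tate curve. Our first goal is to find what replaces the group $\Z_p$, and the constancy of the period map, for an arbitrary tower.

We need some notation. Let $G\subseteq K$ be the image of $\pi_1(X_{\bar k})$ and put $\g=\Lie G$. Fix a de Rham local system $\rho\colon\pi_1(X)\to\GL(V)$ whose restriction to $\pi_1(X_{\bar k})$ is a faithful representation of $G$. By a theorem of Petrov, one always exists (Lemma~\ref{l:V}).

Let $x\in X^*(k)$. A \emph{chart} at $x$ is an open immersion $\D\hookrightarrow\X^*$ of the open unit polydisc, defined over $k$, which sends $0$ to $x$ and on which the boundary is $z_1\cdots z_n=0$. We allow $n=0$. The coordinates give a tangential base point, hence a map $\hat\Z(1)^n\rtimes G_k\to\pi_1(X)$ and a point $\tilde x\in\X^*_\infty$ over $x$. We call $\hat\Z(1)^n$ the \emph{inertia}. The resulting $G_k$-representations $V$ and $\g$ are de Rham (\S\ref{s:period}). Write
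\[\g\otimes C=\bigoplus_i\g^i,\qquad \g^+=\bigoplus_{i>0}\g^i,\]
where the weight space $\g^i$ is a sum of copies of $C(i)$.

\begin{Definition}
Let $\h_x$ be the smallest $\Q_p$-Lie subalgebra of $\g$ such that $\g^+\subseteq\h_x\otimes C$.
\end{Definition}

After pulling back along $z_j\mapsto z_j^m$ ($j\le n$) for a suitable $m$, inertia acts unipotently on $V$. We call the chart \emph{convergent} if, for some such $m$, the logarithmic connection attached to $V$ has a basis over the polydisc in which
\[\nabla=d+\sum_jR_j\,d\log z_j\qquad\text{with constant matrices }R_j.\]
Every chart becomes convergent when we shrink its radius (Lemma~\ref{l:small}).

Let $\tilde\D$ be the limit of the connected components through $\tilde x$ of the preimages of $\D$ at finite level, and let $H\subseteq G$ be its stabiliser. Thus $H$ is the geometric monodromy group of the punctured polydisc. By Galois theory there is a Cartesian diagram
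\[\begin{tikzcd}
(\underline K\times\tilde\D)/H\arrow[r]\arrow[d,hook]&\D\arrow[d,hook]\\
\X^*_\infty\arrow[r]&\X^*.
\end{tikzcd}\]
The Hodge--Tate filtration defines a map $\pi_{\HT}$ from $\tilde\D$ to a flag variety of $V$. Our main result describes $H$ and $\pi_{\HT}$ in terms of the single Galois representation at $x$.

\begin{Theorem}\label{t:main}
For every $p$-adic Lie tower, every $x\in X^*(k)$ and every convergent chart $\D$ at $x$:
\begin{enumerate}
\item We have $\Lie H=\h_x$. This is the Lie algebra of a connected algebraic subgroup $\mathbf H_x\subseteq\GL(V)$. If inertia is unipotent, then $H$ is an open subgroup of $\mathbf H_x(\Q_p)$.
\item The image $\pi_{\HT}(\tilde\D)$ is a Zariski dense subset of the orbit $\mathbf H_x\cdot\pi_{\HT}(\tilde x)$. The dimension of this orbit is the number of negative Hodge--Tate weights of $\h_x$. In particular, $\pi_{\HT}$ is constant on $\tilde\D$ if and only if there are none.
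\item If $\g$ is semisimple, the normaliser of $\h_x$ in $\g$ is a parabolic subalgebra.
\end{enumerate}
\end{Theorem}

Weights are always counted with multiplicity. We make no assumption on $p$, on the reduction of $X$, or on a geometric origin of the tower. The group $H$ itself depends on the radius in general, and we determine it only up to finite index. Here are two extreme cases.

\begin{Corollary}\label{c:extreme}
\begin{enumerate}
\item Suppose that $\g$ is simple and has a non-zero weight, and that $G_k$ preserves no proper parabolic subalgebra of $\g$. Then $H$ is open in $G$, however small $\D$ is.
\item Suppose that $\g$ is semisimple and that the Lie algebra of inertia contains a regular nilpotent element $N$ of $\g$. Then $\h_x$ is the nilradical of the Borel subalgebra containing $N$, and $\pi_{\HT}$ is constant on $\tilde\D$ for every convergent chart.
\end{enumerate}
\end{Corollary}

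For instance, at the maximally unipotent cusp of the quintic mirror family we have $\g=\mathfrak{sp}_4$. For every $p$, the period map is then constant on components, as for the modular curve, but $\Z_p$ is replaced by a unipotent group of dimension $4$.

\begin{Remark}
Part (1) of the theorem is a geometric counterpart of Sen's theorem on the image of inertia \cite{Sen}, and part (3) is an analogue of D'Addezio's parabolicity theorem \cite{DA}. The closest earlier results that we know of concern universal families: Chen \cite{Che} and Gleason--Lim--Xu \cite{GLX} study components of local Shimura varieties by means of generic Mumford--Tate groups. Howe--Klevdal \cite{HK} study such groups for general variations of $p$-adic Hodge structure. In Thm.~\ref{t:main} the family is arbitrary, and $x$ may lie on the boundary.
\end{Remark}

\subsection{Tate parameter spaces}
Our second goal is to decide when Heuer's description holds verbatim. Assume in this subsection that inertia acts unipotently on $V$. It then acts through a map $\iota\colon\Z_p(1)^n\to G$. Let $\n\subseteq\g$ be the Lie algebra of its image. We call inertia \emph{saturated} if this image is all of $G\cap\exp(\n)$.

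Let $\D^n_\infty$ be the perfectoid open unit polydisc in the variables $q_1^{1/p^\infty},\dots,q_n^{1/p^\infty}$, with its natural action of $\Z_p(1)^n$. For $n=d$, we call $\D$ a \emph{Tate chart} if it has coordinates $q_j\in z_j\O(\D)^\times$ for which there is a $K$-equivariant Cartesian diagram
\[\begin{tikzcd}
(\underline K\times\D^d_\infty)/\Z_p(1)^d\arrow[r]\arrow[d,hook]&\D\arrow[d,hook]\\
\X^*_\infty\arrow[r]&\X^*,
\end{tikzcd}\]
where $\Z_p(1)^d$ acts on $K$ through $\iota$.

\begin{Theorem}\label{t:tate}
Suppose that $n=d$ and that $\iota$ is injective.
\begin{enumerate}
\item There is a Tate chart at $x$ if and only if $\g$ has exactly $d$ positive Hodge--Tate weights. Every Tate chart is convergent, and $\pi_{\HT}$ is constant on its component $\tilde\D=\D^d_\infty$.
\item Suppose that this condition holds and that inertia is saturated. Then the Tate charts are exactly the convergent charts, and one can take $q_j\in z_j\O_k\bb{z_1,\dots,z_d}^\times$.
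\end{enumerate}
\end{Theorem}

For the modular curve this gives back Heuer's theorem on the full residue disc (Example~\ref{ex:modular}).

There is also a version along boundary strata of positive dimension. The Kodaira--Spencer map at $x$ sends the logarithmic tangent space to $D_{\dR}(\g)/F^0$, see \S\ref{s:versal}. We call the tower \emph{versal} at $x$ if this map is bijective.

\begin{Theorem}\label{t:versal}
Suppose that the tower is versal at $x$. Then there are a chart $\D=\D^n\times\mathcal Z$ at $x$, with coordinates $q_1,\dots,q_n$ on the first factor, and a pro-\'etale $K$-torsor $\mathcal Z_\infty\to\mathcal Z$ with a commuting free action of $\Z_p(1)^n$, such that
\[\X^*_\infty\times_{\X^*}\D=(\mathcal Z_\infty\times\D^n_\infty)/\Z_p(1)^n.\]
The map $\pi_{\HT}$ does not depend on the coordinate in $\D_\infty^n$.
\end{Theorem}

\begin{Corollary}\label{c:shimura}
For every Shimura variety of neat level and every prime $p$, Thm.~\ref{t:versal} applies to the tower of levels at $p$, at every algebraic point of a smooth toroidal compactification with strict normal crossings boundary. In particular, there is a Tate chart at every zero-dimensional stratum.
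\end{Corollary}

\begin{Remark}
The boundary at infinite level was described by Pilloni--Stroh \cite[App.~A]{PS} for Siegel varieties and by Caraiani--Scholze \cite{CS} for certain unitary varieties. Mao--Wu \cite{MW} study the boundary in abelian type by means of shtukas. These works use integral models, which give larger neighbourhoods of the strata of positive dimension: we do not control the radius in Thm.~\ref{t:versal}. On the other hand, Cor.~\ref{c:shimura} includes the exceptional types and the bad primes. We do not use the recent perfectoidness results for general Shimura varieties, such as \cite{He,Par}.

The $q_j$ are the canonical coordinates of \cite{Del}. Their integrality in Thm.~\ref{t:tate} should be compared with that of \cite{Vol} at good primes.
\end{Remark}

\subsection{The period matrix}
All of these results rest on a comparison of $V$ with the Kummer local system that has the same limit at $x$. In \S\ref{s:setup} we compare the two over $B_{\dR}$ by a period matrix $\Omega$. In \S\ref{s:cris} we show that $\Omega$ has entries in $B_e=B_{\mathrm{cris}}^{\varphi=1}$ on the whole of any convergent chart. This gives $\Lie H\subseteq\h_x$. The opposite inclusion is global and uses that $X$ is algebraic. We prove both in \S\ref{s:monodromy}, and construct Tate parameter spaces in \S\ref{s:tate}.

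Near an interior point, the result of \S\ref{s:cris} is a form of Shimizu's $p$-adic monodromy theorem \cite{Shi}, and we follow his strategy of working at the Gauss point first. Further relative monodromy theorems have been proved by Diao--Moon--Yao \cite{DMY} and Du \cite{Du}. As we need to include the boundary and to keep the radius, we give a direct proof.

\section{Analytic theory of cusps}\label{s:setup}
\subsection{Recollections on de Rham local systems}
All our $\Q_p$-local systems admit a $\Z_p$-lattice. We use the logarithmic Riemann--Hilbert functor in the following form.

\begin{Theorem}[{\cite[Thms.~1.7, 3.2.7, 3.2.12]{DLLZ}}]\label{t:RH}
Let $Y$ be a smooth rigid space over $k$ with a normal crossings divisor. Consider de Rham local systems $W$ on the complement with unipotent inertia. On these, $\E=D_{\dR,\log}$ is a tensor functor, compatible with pullback, to vector bundles on $Y$ equipped with an integrable logarithmic connection with nilpotent residues and a Griffiths transverse filtration $F^\bullet$ by subbundles. The natural map
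\[\E(W)\otimes\O\B_{\dR,\log}\to W\otimes\O\B_{\dR,\log}\]
is a horizontal filtered isomorphism on the pro-Kummer \'etale site.
\end{Theorem}

The last assertion follows from the others, since a morphism of tensor functors on a rigid category is invertible.

\begin{Lemma}\label{l:V}
After enlarging $k$, there is a de Rham local system $V$ on $X$ whose restriction to $\pi_1(X_{\bar k})$ is a faithful representation of $G$.
\end{Lemma}
\begin{proof}
Choose $y\in X(k)$, so that $\pi_1(X)=\pi_1(X_{\bar k})\rtimes G_k$. Embed $K$ into some $\GL_m(\Q_p)$, and let $V$ be the linear span of $G$ in the matrix algebra. Let $\pi_1(X_{\bar k})$ act by left multiplication and $G_k$ by conjugation. The dual of $V$ is a finite-dimensional $G_k$-stable space of functions on the pro-algebraic completion of $\pi_1(X_{\bar k})$. Every such space is de Rham by \cite[Thm.~3 and its corollary]{Pet}. Thus $V$ is de Rham at $y$, and hence everywhere by \cite[Thm.~1.3]{LZ}.
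\end{proof}

Put $\partial_j=z_j\,\partial/\partial z_j$ and $\partial=\partial_1+\dots+\partial_d$.

\begin{Lemma}\label{l:small}
Every chart becomes convergent after shrinking its radius.
\end{Lemma}
\begin{proof}
We may assume that inertia is unipotent. In a basis of $\E(V)$ near $0$, write $\nabla_\partial=\partial+R+\sum_{m\ge1}M_m$ with $M_m$ homogeneous of degree $m$. Here $R$ is the sum of the residues, so it is nilpotent. For $U=1+\sum_{m\geq1}U_m$, the equation $\nabla_\partial U=UR$ reads
\[(m+\ad R)U_m=-\sum_{i\ge1}M_iU_{m-i}.\]
We have $\|(m+\ad R)^{-1}\|\le c|m|^{-e}$ for some constants $c,e$. Since $|m!|^{-1}$ grows at most exponentially, so does $\|U_m\|$. The columns of $U$ therefore form a basis on a smaller polydisc. Their $k$-span is the generalised kernel of $\nabla_\partial$. It is preserved by the $\nabla_{\partial_j}$, as these commute with $\nabla_\partial$.
\end{proof}

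\subsection{The analytic setup}\label{s:analytic}
Until \S\ref{s:proof}, we assume that inertia is unipotent and fix a convergent chart. We also allow a chart that has been composed with $z_j\mapsto z_j^m$ for $j\le n$. The chart is exhausted by closed polydiscs, and we work on one of them. After enlarging $k$ and rescaling, its ring of functions is $A=k\langle z_1,\dots,z_d\rangle$. It is convenient to use the log structure of the full divisor $z_1\cdots z_d=0$, so that $R_j=0$ for $j>n$.

Inside an algebraic closure of $\operatorname{Frac}A$, let $\bar A$ be the union of the finite normal $A$-algebras that are \'etale over $A[1/z_1\cdots z_d]$. Put
\[\Pi=\operatorname{Aut}(\bar A/A),\qquad\Delta=\ker(\Pi\to G_k).\]
Let $A_\infty\subseteq\bar A$ be generated over $A$ by $\bar k$ and compatible systems of all roots of the $z_j$. By Abhyankar's lemma, $\bar A$ is ind-finite \'etale over $A_\infty$. Hence the completion $S$ of $\bar A$ for the spectral norm is perfectoid, and defines a log affinoid perfectoid object of the pro-Kummer \'etale site \cite[\S5.3]{DLLZ2}.

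A \emph{point} of $S$ is a continuous map $y\colon S\to C_y$ to a complete algebraically closed field. Fix a point $\tilde x\colon S\to C$ over the origin, and a map from $\operatorname{Spa}S$ to $\X_\infty^*$ that sends it to the point of the same name. The origin has a unique preimage in $\Spec A_\infty$, and its residue field is $\bar k$. The decomposition group $\Pi_x$ of $\tilde x$ therefore maps isomorphically onto $\operatorname{Aut}(A_\infty/A)=\hat\Z(1)^d\rtimes G_k$. This gives a retraction $r\colon\Pi\to\Pi_x$.

\begin{Definition}
For a representation $(W,\rho)$ of $\Pi$, let $W_0$ be the space $W$ with the action $\rho_0=\rho\circ r$.
\end{Definition}

Fix $\epsilon=(1,\zeta_p,\dots)$ and $t=\log[\epsilon]$. Define $c_j\colon\Pi\to\Z_p$ by $g(z_j^\flat)=\epsilon^{c_j(g)}z_j^\flat$. If inertia is unipotent on $W$, there are commuting nilpotent $N_j\in\End W$ such that
\[\rho_0(g)=\exp\Big(\sum_jc_j(g)N_j\Big)\qquad\text{for }g\in\Delta.\]
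The group $G_k$ acts on each $N_j$ by the cyclotomic character.

\subsection{The period matrix}\label{s:period}
Let $W$ be a de Rham representation of $\Pi$ with unipotent inertia. By \cite[\S2.3]{DLLZ},
\[\O\B^+_{\dR,\log}(S)=\B_{\dR}^+(S)\bb{\ell_1,\dots,\ell_d},\]
where $z_j=[z_j^\flat]\exp(\ell_j)$, $\nabla\ell_j=d\log z_j$ and $g(\ell_j)=\ell_j-c_j(g)t$. Regard $\B_{\dR}^+(S)$ as an $A$-algebra via $z_j\mapsto[z_j^\flat]$. Setting $\ell_j=0$ in Thm.~\ref{t:RH} gives a filtered isomorphism
\[\beta\colon\E(W)\otimes_A\B_{\dR}(S)\xrightarrow{\sim}W\otimes\B_{\dR}(S).\]
Its graded piece of degree $0$ is the Hodge--Tate decomposition
\begin{equation}\label{eq:HT}
\bigoplus_i\gr^{-i}\E(W)\otimes_AS\,t^i\xrightarrow{\sim}W\otimes S.
\end{equation}
The $i$-th summand has weight $i$. The sums of the summands of weight $\geq i$ form the Hodge--Tate filtration, and for $W=V$ this defines $\pi_{\HT}$, also on the boundary. Since every maximal ideal of $A$ lifts to a point of $S$, we see from \eqref{eq:HT} that $W\mapsto\gr\E(W)$ is exact.

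Let $W_{\dR}\subseteq\E(W)$ be the generalised kernel of $\nabla_\partial$, and let $R_j$ be the action of $\nabla_{\partial_j}$ on it. Looking at leading terms shows that $W_{\dR}$ injects into the fibre of $\E(W)$ at $0$. We call $W$ \emph{convergent} if $\E(W)=W_{\dR}\otimes_kA$. By assumption, $V$ is convergent.

Convergent representations are clearly stable under sums, tensor products and duals. They are also stable under subquotients. Indeed, if $W\to W''$ is surjective with kernel $W'$, then the image of $W_{\dR}$ generates $\E(W'')$. Since $\dim W''_{\dR}\le\dim W''$, this image equals $W''_{\dR}$ and $W''$ is convergent. The kernel of $W_{\dR}\to W''_{\dR}$ then gives a basis of $\E(W')$.

Let $W$ be convergent and $v\in W_{\dR}$. The section $\exp(-\sum\ell_jR_j)v$ is horizontal, so it lies in $W\otimes\B_{\dR}(S)$ and equals $\beta(v)$. Therefore
\begin{equation}\label{eq:law}
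g\cdot\beta(v)=\beta\Big(\exp\Big(t\sum_jc_j(g)R_j\Big)v\Big)\qquad\text{for }g\in\Pi.
\end{equation}
Evaluation at $\tilde x$ is $\Pi_x$-equivariant and gives a filtered isomorphism
\[\beta_x\colon W_{\dR}\otimes_kB_{\dR}\xrightarrow{\sim}W\otimes B_{\dR}.\]
By \eqref{eq:law}, the $G_k$-representation $W$ is de Rham, with $D_{\dR}(W)=W_{\dR}$ filtered as the fibre at $0$, and $N_j=tR_j$. In particular, the weights of $W$ at $x$ are those at any interior point. We treat $\beta_x$ as an identification, and write $U_{\dR}=D_{\dR}(U)$ for any de Rham representation $U$ of $G_k$.

\begin{Definition}
The \emph{period matrix} of $W$ is $\Omega=\beta\beta_x^{-1}\in\GL(W\otimes\B_{\dR}(S))$. Its \emph{Hodge lattice} is
\[\Lambda=\sum_it^{-i}F^i\E(W)\otimes_A\B_{\dR}^+(S)\subseteq W_{\dR}\otimes_k\B_{\dR}(S)=W\otimes\B_{\dR}(S).\]
\end{Definition}

Since $g$ and $r(g)$ have the same $c_j$ and the same action on $B_{\dR}$, we obtain
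\begin{equation}\label{eq:Omega}
\Omega(\tilde x)=1,\qquad\rho(g)\,g(\Omega)=\Omega\,\rho_0(g),\qquad\Omega\Lambda=W\otimes\B_{\dR}^+(S).
\end{equation}

\section{The period matrix is crystalline}\label{s:cris}
Let $\B_e(S)$ be the ring of those $b\in\B_{\dR}(S)$ for which $b(y)\in B_e(C_y)$ at every point $y$ of $S$. It is a $\Pi$-stable $B_e$-algebra. In this section we prove:

\begin{Theorem}\label{t:cris}
For every convergent $W$, we have $\Omega\in\GL(W\otimes\B_e(S))$.
\end{Theorem}

\subsection{A maximum principle}
Let $L$ be the completion of $\operatorname{Frac}A$ for the Gauss norm, and let $C_\eta$ be the completion of $\bar L$. Choose a point $\eta\colon S\to C_\eta$ over the Gauss point, and put $\Sigma=\{\eta\circ g\mid g\in\Delta\}$. We use three properties of $S$.
\begin{itemize}
\item We have $\|f\|=\sup_{y\in\Sigma}|f(y)|$ for $f\in S$. Indeed, on a normal finite cover of $A$, the spectral norm is the maximum of the extensions of the Gauss norm.
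\item The Berkovich spectrum of $S$ is connected, being a limit of connected compact spaces.
\item Every unit of $S$ has a $p$-th root. Indeed, it is the product of a unit of $\bar A$ and an element very close to $1$.
\end{itemize}

\begin{Lemma}\label{l:max}
\begin{enumerate}
\item If $b\in\B_{\dR}^+(S)$ and $b(y)\in\Q_p$ for all $y\in\Sigma$, then $b\in\Q_p$. In particular, $\B_e(S)\cap\B_{\dR}^+(S)=\Q_p$.
\item If $b\in\B_{\dR}(S)$ and $b(y)\in B_e(C_y)$ for all $y\in\Sigma$, then $b\in\B_e(S)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Put $f=\theta(b)$ and scale so that $\|f\|\le1$. Then $f$ takes values in $\Z_p$ on $\Sigma$, so $\|f^p-f\|\le|p|$. The locus $|T^p-T|\le|p|$ is the disjoint union of the discs $|T-a|\le|p|$ for $a=0,\dots,p-1$. By connectedness, $\|f-a\|\le|p|$ for one such $a$. Repeating this with $(f-a)/p$, we find $f\in\Z_p$. Now $b-f$ vanishes on $\Sigma$. If it were non-zero, its leading coefficient for the $t$-adic filtration would be a non-zero element of $S$ vanishing on $\Sigma$. Hence $b=f$. The last claim follows from $B_e(C_y)\cap B_{\dR}^+(C_y)=\Q_p$.

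(2) For $a\in p^2S^\circ$, choose a system $u^\flat$ of $p$-power roots of $\exp(a)$, and put $\lambda_a=\log[u^\flat]$. Then $\theta(\lambda_a)=a$ and $\lambda_a/t\in\B_e(S)$. The products $(\lambda_a/t)(\lambda_{p^2}/t)^{i-1}$ show that $\B_{\dR}(S)=\B_e(S)+\B_{\dR}^+(S)$. We may therefore assume that $b\in\B_{\dR}^+(S)$, and then (1) applies.
\end{proof}

\subsection{The Gauss point}
Let $L'$ be a finite extension of $L$, and let $k'$ be the algebraic closure of $k$ in $L'$. The derivations $\partial_j$ extend to $L'$, and their common kernel is $k'$ by \cite[Prop.~2.28]{Bri}.

\begin{Lemma}\label{l:nolog}
On $L'$ we have $\ker\partial_j^2=\ker\partial_j$.
\end{Lemma}
\begin{proof}
If $\partial_j^2u=0$ and $\partial_ju\ne0$, then $f=u/\partial_ju$ satisfies $\partial_jf=1$. Taking the normalised trace, we may assume $f\in L$. The operators $\binom{\partial_j}{m}=\frac1{m!}z_j^m(\partial/\partial z_j)^m$ have norm at most $1$ on $L$. But they send $f$ to $(-1)^{m-1}/m$, which is unbounded.
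\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:cris}]
Put $T=\Hom(W_0,W)$ and $D=\End_k(W_{\dR})$, and let $R_j$ act on $D$ by commutators. Both $(W,\beta)$ and $(W_0,\beta_x)$ satisfy \eqref{eq:law}. Together they give an isomorphism
\[\beta\colon D\otimes_k\B_{\dR}(S)\xrightarrow{\sim}T\otimes\B_{\dR}(S)\]
which satisfies \eqref{eq:law} and sends $\mathrm{id}$ to $\Omega$. Let $D^0\subseteq D$ be the common kernel of the $R_j$. It contains $\mathrm{id}$.

\emph{Step 1. There is a basis $e_1,\dots,e_m$ of $D^0\otimes_kB_{\dR}$ with $\beta(e_i)(\eta)\in T\otimes B_e(C_\eta)$.}

The de Rham period ring of $L$ in the sense of \cite{Bri} is $B_{\dR}^+(C_\eta)\bb{\ell_1,\dots,\ell_d}[1/t]$. By \eqref{eq:law}, the elements $\beta(\exp(\sum\ell_jR_j)v)$ with $v\in D$ are $G_L$-invariant. So $T$ is a de Rham representation of $G_L$. For every finite $L'/L$, its de Rham module is $D\otimes_kL'$, with connection $d+\sum R_j\,d\log z_j$. As the $R_j$ are nilpotent, a horizontal section is killed by a power of each $\partial_j$. By Lemma~\ref{l:nolog}, the space of horizontal sections is thus $D^0\otimes_kk'$.

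By the theorem of Morita \cite{Mor} and Ohkubo \cite[Main Theorem]{Ohk}, a de Rham representation of $G_L$ becomes semistable over some finite extension $L'$. By Epp's theorem \cite{Epp}, we may enlarge $L'$ so that $e(L'/k')=1$. Let $L_0'$ be the fraction field of a Cohen subring of $L'$, and $k_0'$ the maximal unramified subfield of $k'$. Then $L'=L_0'\otimes_{k_0'}k'$, see \cite[\S1.2]{Ohk}. Semistability gives a horizontal isomorphism $D_{\st,L'}(T)\otimes_{k_0'}k'=D\otimes_kL'$. Taking horizontal sections, we get
\[M\otimes_{k_0'}k'=D^0\otimes_kk',\qquad\text{where }M=(T\otimes B_{\st}(C_\eta))^{G_{L'}}.\]
Here both sides are viewed in $T\otimes B_{\dR}(C_\eta)$, the right one via $\beta$.

Now $M$ is a finite-dimensional $(\varphi,N)$-module over $k_0'$. For every such module, the space $(M\otimes_{k_0'}B_{\st})^{\varphi=1,N=0}$ contains a basis of $M\otimes_{k_0'}B_{\dR}$, see \cite[\S10.3]{FF}. Multiplication maps this space into $T\otimes B_{\st}(C_\eta)^{\varphi=1,N=0}=T\otimes B_e(C_\eta)$. This proves Step 1.

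\emph{Step 2. We have $\beta(e_i)\in T\otimes\B_e(S)$.}

By \eqref{eq:law}, $\beta(e_i)$ is $\Delta$-invariant. Step 1 therefore holds at every point of $\Sigma$, and Lemma~\ref{l:max}.(2) applies.

\emph{Step 3. Conclusion.}

Write $\Omega=\sum b_i\beta(e_i)$ with $b_i\in B_{\dR}$ and evaluate at $\tilde x$. The vectors $\beta(e_i)(\tilde x)\in T\otimes B_e$ are linearly independent over $B_{\dR}$, and $\Omega(\tilde x)=1\in T$. Hence $b_i\in\operatorname{Frac}B_e$, so the ideal
\[\{b\in B_e\mid b\,\Omega\in T\otimes\B_e(S)\}\]
is non-zero. It is $G_k$-stable because $\Omega$ is $\Pi$-invariant. But $B_e$ is a principal ideal domain in which no maximal ideal has a finite $G_k$-orbit \cite[Prop.~10.1.1]{FF}. So the ideal contains $1$. The same argument for $\Hom(W,W_0)$ applies to $\Omega^{-1}$.
\end{proof}

\begin{Remark}
By \eqref{eq:Omega} and Lemma~\ref{l:max}, the matrix $\Omega^{-1}$ identifies the $\Pi$-representation $W$ with $(W_0\otimes\B_e(S))\cap\Lambda$. Over a convergent chart, the local system is thus given by an explicit formula in terms of its limit at $x$ and the Hodge filtration.
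\end{Remark}

\section{Monodromy at the cusps}\label{s:monodromy}
We keep the setup of \S\ref{s:analytic} and put $\h=\Lie\rho(\Delta)\subseteq\g\subseteq\End V$. Both $\h$ and $\g$ are $\Pi$-stable, hence convergent. Let $\mathbf H$, $\mathbf G$, $\mathbf M$ be the Zariski closures of $\rho(\Delta)$, $G$, $\rho(\Pi)$ in $\GL(V)$. Put $\h^{\alg}=\Lie\mathbf H$ and $\g^{\alg}=\Lie\mathbf G$.

\subsection{The Hodge filtration near the cusp}
We begin with two lemmas on algebraic groups.

\begin{Lemma}\label{l:alg}
All weights of $\h^{\alg}/\h$ and of $\g^{\alg}/\g$ are zero.
\end{Lemma}
\begin{proof}
Let $\mathfrak l=\Lie\rho(\Pi)$. The elements of $\GL(V)$ that normalise $\h$ and $\mathfrak l$ and act trivially on $\mathfrak l/\h$ form an algebraic group. It contains $\rho(\Delta)$, since this is normal in $\rho(\Pi)$. So it contains $\mathbf H$, and $[\mathfrak l,\h^{\alg}]\subseteq\h$. Thus an open subgroup of $\Pi$ acts trivially on $\h^{\alg}/\h$. For $\g$, argue in the same way with $G\subseteq\rho(\pi_1(X))$.
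\end{proof}

\begin{Lemma}\label{l:hx}
The algebra $\h_x$ is $G_k$-stable and contains the $N_j$. It is the Lie algebra of a connected algebraic group $\mathbf H_x$, which is the stabiliser of a vector in an algebraic representation of $\GL(V)$.
\end{Lemma}
\begin{proof}
The first claim holds because $\g^+$ is $G_k$-stable and $N_j\in\g\cap\g^1$. Consider the subalgebra of $\h_x\otimes C$ generated by the elements that are nilpotent on $V\otimes C$. It is stable under $\operatorname{Aut}(C/\Q_p)$, so it is defined over $\Q_p$. It contains $\g^+$, whose elements raise weights. By minimality it equals $\h_x\otimes C$. By \cite[\S7]{Bor}, $\h_x$ is therefore the Lie algebra of a connected group which is generated over $C$ by unipotent subgroups. By Chevalley's theorem this group is the stabiliser of a line. It fixes the line pointwise, as it has no non-trivial characters.
\end{proof}

Let $\m$ be the maximal ideal of $k\bb z=k\bb{z_1,\dots,z_d}$. Write $F(z)$ for the Hodge filtration on $\E(V)=V_{\dR}\otimes_kA$.

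\begin{Lemma}\label{l:orbit}
Let $\mathfrak b\subseteq\End V$ be a $\Pi$-stable subspace containing $\h$. Let $\mathfrak a\subseteq\mathfrak b$ be a $G_k$-stable Lie algebra such that $\mathfrak b/\mathfrak a$ has no positive weights. Then there is $\xi\in\mathfrak a_{\dR}\otimes_k\m$ such that $F(z)=\exp(\xi)F(0)$ over $k\bb z$.
\end{Lemma}
\begin{proof}
Every algebraic representation $W$ of $\mathbf M$ is convergent. Via \eqref{eq:HT}, the linear map $t\gr\nabla_\partial$ acts on $W\otimes S$, functorially and as a derivation for tensor products. It is thus an element of $\Lie\mathbf M\otimes S$; up to sign, it is the geometric Sen operator of \cite{RC}. If $W$ is a representation of $\mathbf M/\mathbf H$, then it comes from $G_k$, so its filtration is horizontal and the operator vanishes. Hence the element lies in $\h^{\alg}\otimes S$. By exactness of $\gr\E$ and Lemma~\ref{l:alg}, on $V$ we get
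\[\gr\nabla_\partial\in\gr^{-1}\E(\h^{\alg})=\gr^{-1}\E(\h)\subseteq\gr^{-1}\E(\mathfrak b).\]
Lift it to $\gamma\in F^{-1}\E(\mathfrak b)$. Then $\nabla_\partial-\gamma$ preserves $F(z)$.

We have $\nabla_\partial=\partial+\sum R_j$ with $R_j=t^{-1}N_j\in\h_{\dR}$. So $\partial-\alpha_0$ preserves $F(z)$ for some $\alpha_0\in\E(\mathfrak b)$. Setting $z=0$ shows that $\alpha_0(0)$ preserves $F(0)$. The class of $\alpha_0$ in $(\E(\mathfrak b)/F^0)\otimes_Ak\bb z$ therefore vanishes modulo $\m$. By the assumption on weights and Nakayama's lemma, $\mathfrak a_{\dR}\otimes k\bb z$ surjects onto this module. Hence $\partial-\alpha$ preserves $F(z)$ for some $\alpha\in\mathfrak a_{\dR}\otimes\m$.

Since $\partial$ is invertible on $\m$, we can solve
\[\partial(\exp\xi)\exp(-\xi)=\sum_{i\ge0}\frac{(\ad\xi)^i}{(i+1)!}\,\partial\xi=\alpha\]
for $\xi\in\mathfrak a_{\dR}\otimes\m$, degree by degree. Then $\exp(-\xi)F(z)$ is a filtration by direct summands which are stable under $\partial$. Such a summand contains the homogeneous components of its elements, so it is constant. Its value at $0$ is the corresponding step of $F(0)$.
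\end{proof}

\subsection{The upper bound}
\begin{Proposition}\label{p:upper}
We have $\rho(\Delta)\subseteq\mathbf H_x(\Q_p)$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{l:hx}, $\mathbf H_x$ is the stabiliser of a vector $w$ in a representation $W$ of $\GL(V)$. Let $U\subseteq W$ be the $G_k$-stable subspace killed by $\h_x$. Apply Lemma~\ref{l:orbit} with $\mathfrak a=\h_x$ and $\mathfrak b=\g$. By functoriality, the filtration on $\E(W)$ is also $\exp(\xi)F(0)$, and $\xi$ kills $U_{\dR}$. So $F^iU_{\dR}\subseteq F^i\E(W)$ holds over $k\bb z$. It then holds over $A$, as $\E(W)/F^i$ is projective. Consequently
\[w\in U\subseteq\sum_it^{-i}F^iU_{\dR}\otimes_kB_{\dR}^+\subseteq\Lambda.\]
By \eqref{eq:Omega} and Thm.~\ref{t:cris}, the vector $\Omega w$ has coefficients in $\B_{\dR}^+(S)\cap\B_e(S)=\Q_p$. Evaluating at $\tilde x$ gives $\Omega w=w$. For $g\in\Delta$ we have $\rho_0(g)w=w$, because $N_j\in\h_x$. Hence
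\[\rho(g)w=\rho(g)\,g(\Omega)w=\Omega\,\rho_0(g)w=w.\qedhere\]
\end{proof}

\subsection{The lower bound}
We show that the Zariski closure of the germ of $F(z)$ is stable under the global group $G$. For complex monodromy, this argument is \cite[\S3]{LV}. For \'etale monodromy we need the next lemma, whose proof adapts the passage from line bundles to characters in \cite{DW}.

\begin{Lemma}\label{l:subconnection}
Let $Y^*$ be a smooth proper geometrically connected curve over $k$, let $Y\subseteq Y^*$ be open, and let $y\in Y(k)$. Let $W$ be a de Rham representation of $\pi_1(Y,y)$ with unipotent inertia, and let $\mathcal U\subseteq\E(W)$ be a subbundle on $Y^*$ which is stable under $\nabla$. Then the subspace $\mathcal U_y\otimes_kB_{\dR}$ of $W\otimes B_{\dR}$ is stable under $\pi_1(Y_{\bar k},y)$.
\end{Lemma}
\begin{proof}
Passing to an exterior power, we may assume that $\mathcal U$ has rank one. We may also replace $(W,\mathcal U)$ by a positive tensor power. The residues of $\mathcal U$ are nilpotent scalars, so its connection has no poles and $\deg\mathcal U=0$.

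Choose a regular projective model of $Y^*$ over $\O_k$. Some power of $\mathcal U$ extends to a line bundle of degree zero on each component of the special fibre. As the residue field is finite, a further power is trivial modulo $p^2$. We may thus assume that $\mathcal U$ has generators $e_a$ on the members of a finite affinoid cover, with
\[e_a=\exp(f_{ab})e_b,\qquad\|f_{ab}\|\le|p^2|,\qquad\nabla e_a=\omega_ae_a.\]
Then $(f_{ab})$ is a cocycle and $\omega_a-\omega_b=df_{ab}$.

Consider the pro-\'etale sheaf of families $(I_a)$ of sections of $\O\B_{\dR}^+$ with $dI_a=\omega_a$ and $I_a-I_b=f_{ab}$. By the Poincar\'e lemma \cite[Cor.~6.13]{Sch}, it is a $\B_{\dR}^+$-torsor. By \cite[Thm.~8.4]{Sch},
\[H^1(Y^*_{\bar k},\B_{\dR}^+)=H^1(Y^*_{\bar k},\Z_p)\otimes B_{\dR}^+,\]
so the torsor has a section $(I_a)$ on the universal pro-finite-\'etale cover of $Y^*_{\bar k}$. The functions $\theta(I_a)$ are bounded by quasicompactness. Replacing $\mathcal U$ by its $p^m$-th power multiplies $I_a$ by $p^m$, so we may assume $\|\theta(I_a)\|\le|p^2|$. Locally, each $\O\B_{\dR}^+/\mathrm{Fil}^i$ is a Banach algebra and a nilpotent thickening of $\hat\O$. Therefore $\exp(-I_a)$ converges. The sections $\exp(-I_a)e_a$ glue to a horizontal generator $s$ of $\mathcal U\otimes\O\B_{\dR}^+$.

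Pull $s$ back to the limit $\tilde Y$ of all connected finite Kummer \'etale covers of $Y^*_{\bar k}$. The primitive comparison theorem in degree zero \cite[Thm.~6.2.1]{DLLZ2} gives $H^0(\tilde Y,\hat\O)=C$, and hence $H^0(\tilde Y,\B_{\dR})=B_{\dR}$. By Thm.~\ref{t:RH}, $s$ is thus an element of $W\otimes B_{\dR}$. For $g\in\pi_1(Y_{\bar k},y)$, the section $gs$ is another horizontal generator, so $gs\in B_{\dR}\,s$. Evaluating over $y$ shows that $B_{\dR}\,s=\mathcal U_y\otimes_kB_{\dR}$.
\end{proof}

\begin{Proposition}\label{p:lower}
The representation $\g/\h$ has no positive weights. Equivalently, $\h_x\subseteq\h$.
\end{Proposition}
\begin{proof}
We first reduce to a curve. The weights of $\g/\h$ can be computed at any classical point $y$ of the punctured polydisc. By the Lefschetz theorem \cite[Part~II, \S5.1]{GM}, a general linear curve section $Y$ of an affine open of $X$ is smooth and geometrically connected, and $\pi_1(Y_{\bar k})$ surjects onto $G$. Such curves pass through every point of some dense open of $X$, so we can arrange that $Y$ passes through such a $y$. Replacing $Y$ by a finite \'etale cover, we may assume that $V$ has unipotent inertia on $Y$. This does not change $\g$. A small disc around $y$ in $Y$ maps into our punctured polydisc, so the Lie algebra of its monodromy is contained in $\h$. It therefore suffices to prove the proposition when $X=Y$, $x=y$, and $A$ is the ring of a small disc.

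Let $Z$ be the Zariski closure of the germ $F(z)$ in the flag variety of $V_{\dR}$. We base change to the field $B=B_{\dR}$ and identify $V_{\dR}\otimes B=V\otimes B$. Lemma~\ref{l:orbit} with $\mathfrak a=\mathfrak b=\h$ shows that $Z_B$ lies in the closure of the orbit $\mathbf H_B\cdot F(0)$.

We claim that $Z_B$ is $G$-stable. Let $W=\bigotimes_i\wedge^{r_i}V$, where the $r_i$ are the distinct ranks of the steps of $F$. The determinants of these steps define a line subbundle $\mathcal L\subseteq\E(W)$ on the complete curve, and the flag variety has its Pl\"ucker embedding into the space of lines in $W_{\dR}$. A form of degree $m$ vanishes on $Z$ if and only if it kills all Taylor coefficients of a local generator of $\mathcal L^m\subseteq\E(\operatorname{Sym}^mW)$. These coefficients span the fibre at $y$ of the smallest $\nabla$-stable subbundle containing $\mathcal L^m$. By Lemma~\ref{l:subconnection}, their span over $B$ is $G$-stable. So the homogeneous ideal of $Z_B$ is $G$-stable, as claimed.

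It follows that $\mathbf G_B\cdot F(0)\subseteq Z_B$. Comparing the dimensions of the two orbits gives
\[\dim\g^{\alg}_{\dR}/F^0\le\dim\h^{\alg}_{\dR}/F^0.\]
By Lemma~\ref{l:alg}, the two sides are the numbers of positive weights of $\g$ and of $\h$.
\end{proof}

\subsection{The Hodge--Tate period map and the proof of the main theorem}\label{s:proof}
\begin{proof}[Proof of Thm.~\ref{t:main}]
We first reduce to unipotent inertia. By Grothendieck's argument, inertia is quasi-unipotent. The logarithms of its unipotent parts have weight one, and its parts of finite order commute with an open subgroup of $G_k$. So inertia preserves the Hodge--Tate filtrations of $V\otimes C$ and $\g\otimes C$, and an open subgroup of it acts trivially on their graded pieces. Hence $\h_x$ and $\pi_{\HT}(\tilde x)$ are fixed by inertia and do not depend on the coordinates. Pulling back along $z_j\mapsto z_j^m$ replaces $H$ by an open subgroup which, together with inertia, generates $H$. We may thus assume that inertia is unipotent.

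(1) By Props.~\ref{p:upper} and \ref{p:lower}, the monodromy group $\rho(\Delta)$ of every closed polydisc around $0$ in $\D$ is open in $\mathbf H_x(\Q_p)$. The group $H$ is the closure of their union.

(2) We now know that $\mathbf H=\mathbf H_x$. The decomposition \eqref{eq:HT} is functorial and compatible with tensor products, so it defines a cocharacter $\mu$ of $\mathbf M$ over $S$. Let $\mu_x$ be its value at $\tilde x$. The images of $\mu$ and $\mu_x$ in $\mathbf M/\mathbf H$ agree, because representations of this quotient come from $G_k$. Hence $(\mu\mu_x^{-1},\mathrm{id})$ is a cocharacter of $\mathbf H_C\rtimes_{\mu_x}\mathbb G_m$ over $S$.

The geometric conjugacy class of a cocharacter of a smooth affine group is locally constant in families \cite[Exp.~XI, \S\S4--5]{SGA3}, and $\Spec S$ is connected. So at every point $y$ of $S$, the cocharacter $\mu_y$ is conjugate to $\mu_x$ under $\mathbf H(C_y)$. Thus $\pi_{\HT}(y)$ lies in the stated orbit. Every geometric point of $\tilde\D$ is an $H$-translate of such a point, for a large enough closed polydisc, and $\pi_{\HT}$ is $H$-equivariant. Hence $\pi_{\HT}(\tilde\D)$ lies in the orbit. It is Zariski dense because it contains $H\cdot\pi_{\HT}(\tilde x)$. Finally, the stabiliser of $\pi_{\HT}(\tilde x)$ in $\h_x\otimes C$ is the sum of the weight spaces of weight $\ge0$, which gives the dimension.

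(3) Let $\mathfrak q$ be the normaliser, and take orthogonal complements for the Killing form of $\g$. This form pairs $\g^i$ with $\g^{-i}$. So $\h_x^\perp\otimes C$ is contained in $\bigoplus_{i\ge0}\g^i$, which normalises $\g^+$. For small $\xi\in\h_x^\perp$, the automorphism $\exp(\ad\xi)$ of $\g$ therefore preserves $\g^+$, and hence $\h_x$. This shows that $\mathfrak q\supseteq\h_x+\h_x^\perp$, and so $\mathfrak q^\perp\subseteq\mathfrak q$.

Being a normaliser, $\mathfrak q$ is the Lie algebra of an algebraic subgroup of the adjoint group. Let $\mathfrak u$ be the Lie algebra of its unipotent radical. The Killing form is non-degenerate on a Levi factor, and $\mathfrak u\perp\mathfrak q$. Thus $\mathfrak q^\perp=\mathfrak u$. Over $C$, the algebra $\mathfrak u$ lies in the nilradical of a Borel subalgebra, and then $\mathfrak q=\mathfrak u^\perp$ contains that Borel subalgebra.
\end{proof}

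\begin{proof}[Proof of Cor.~\ref{c:extreme}]
(1) The normaliser of $\h_x$ is a $G_k$-stable parabolic subalgebra, so it is $\g$. Thus $\h_x$ is an ideal. It is non-zero because the weights of $\g$ are symmetric about $0$.

(2) The grading of $\g\otimes C$ is given by $\ad\phi$ for some $\phi\in\g\otimes C$, and $[\phi,N]=N$. Complete $N$ to an $\mathfrak{sl}_2$-triple with semisimple element $h$, and let $\mathfrak u$ be the nilradical in question. Then $\phi-h/2$ centralises $N$, so it lies in $\mathfrak u\otimes C$. Hence $\ad\phi$ has positive eigenvalues on $\mathfrak u\otimes C$ and none on the quotient. So $\g^+=\mathfrak u\otimes C$ and $\h_x=\mathfrak u$. Now apply Thm.~\ref{t:main}.(2).
\end{proof}

\section{Tate parameter spaces at infinite level}\label{s:tate}
In this section inertia is unipotent.

\subsection{Versal towers}\label{s:versal}
Put $A'=k\langle z_{n+1},\dots,z_d\rangle$, and define $\bar A'\subseteq\bar A$, $S'\subseteq S$ and $\Delta'$ as in \S\ref{s:analytic}. There is a natural surjection $\Delta\to\Z_p(1)^n\times\Delta'$.

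\begin{Proposition}\label{p:product}
Suppose that the filtration $F(z)$ on $V_{\dR}\otimes_kA$ comes from a filtration on $V_{\dR}\otimes_kA'$ with free graded pieces. Then $\Omega$ has entries in $\B_{\dR}(S')$. Moreover, $\rho|_\Delta$ factors through $\Z_p(1)^n\times\Delta'$ and equals $\iota$ on the first factor.
\end{Proposition}
\begin{proof}
By going down, there is a prime $\mathfrak P\subseteq\bar A$ over $(z_1,\dots,z_n)$ on which $\tilde x$ vanishes. The domain $\bar A/\mathfrak P$ is ind-finite \'etale over $A'_\infty$ and contains $\bar A'$, so it equals $\bar A'$. After completion, we get a retraction $\sigma\colon S\to S'\subseteq S$ with $\tilde x\circ\sigma=\tilde x$. It acts on $\B_{\dR}(S)$ and preserves $\B_{\dR}^+(S)$ and $\B_e(S)$.

By assumption, $\Lambda=\lambda(V\otimes\B_{\dR}^+(S))$ for some $\lambda\in\GL(V\otimes\B_{\dR}(S'))$. By \eqref{eq:Omega}, the matrix $\Omega\lambda$ is invertible over $\B_{\dR}^+(S)$. Hence so is
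\[\Omega\,\sigma(\Omega)^{-1}=(\Omega\lambda)\,\sigma(\Omega\lambda)^{-1}.\]
By Thm.~\ref{t:cris}, this matrix also has entries in $\B_e(S)$. By Lemma~\ref{l:max} it is constant, and its value at $\tilde x$ is $1$. So $\Omega=\sigma(\Omega)$.

If $g\in\Delta$ fixes $\bar A'$, then $g(\Omega)=\Omega$, and \eqref{eq:Omega} gives $\rho(g)\Omega=\Omega\rho_0(g)$. Evaluating at $\tilde x$, we find $\rho(g)=\rho_0(g)$. This proves the second claim.
\end{proof}

Let $O$ be the orbit of $F(0)$ under the connected $k$-subgroup of $\GL(V_{\dR})$ with Lie algebra $\g^{\alg}_{\dR}$. It is smooth, and by Lemma~\ref{l:alg} its tangent space at $F(0)$ is $\g_{\dR}/F^0$. Lemma~\ref{l:orbit} with $\mathfrak a=\mathfrak b=\g$ shows that $F(z)\in O$ near $z=0$. The Kodaira--Spencer map at $x$ sends $z_j\,\partial/\partial z_j$ to the class of $R_j$ for $j\le n$. For $j>n$, it sends $\partial/\partial z_j$ to the corresponding derivative of $F$ at $0$. In particular, it takes values in $\g_{\dR}/F^0$.

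\begin{proof}[Proof of Thm.~\ref{t:versal}]
Consider the map to $O$ given near the origin by
\[(u_1,\dots,u_n,w)\mapsto\exp\Big(\sum_{j\le n}u_jR_j\Big)F(0,w),\qquad w=(w_{n+1},\dots,w_d).\]
Its derivative at $0$ is the Kodaira--Spencer map, so it is a local isomorphism. Hence there are unique analytic functions $u_j(z)$ and $w(z)$ near $0$, vanishing at $0$, such that
\[F(z)=\exp\Big(\sum_ju_j(z)R_j\Big)F(0,w(z)).\]
On $z_1=\dots=z_n=0$ we have $u_j=0$ and $w=(z_{n+1},\dots,z_d)$. So $q_j=z_j\exp(u_j)$ and $w$ form a system of coordinates near $0$. Apply $\exp(\sum u_jR_j)$ to a basis of $V_{\dR}$. In the resulting basis of $\E(V)$, the connection is $d+\sum R_j\,d\log q_j$ and the filtration is $F(0,w)$. After shrinking and rescaling, Prop.~\ref{p:product} therefore applies in the coordinates $(q,w)$.

The restriction of $\rho$ to the factor $\Delta'$ is unramified along $w_j=0$, since the tower is. It thus defines a $K$-torsor $\mathcal Z_\infty$ over the polydisc $\mathcal Z$ with coordinates $w$. It commutes with $\iota$, so $\Z_p(1)^n$ acts on $\mathcal Z_\infty$. The action is free, because versality makes $N_1,\dots,N_n$ linearly independent. At each finite level, the two sides of the asserted isomorphism are normal finite covers of $\D$ with the same monodromy away from the boundary, so they agree. The isomorphism follows in the limit. Finally, $\Omega$ and $F$ are defined over $S'$, hence so is \eqref{eq:HT}. This gives the claim on $\pi_{\HT}$.
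\end{proof}

\begin{proof}[Proof of Cor.~\ref{c:shimura}]
Let $\mathsf G$ be the group of the Shimura datum and $\mathsf G^c$ its usual quotient, as in \cite[\S1]{DLLZ}. We take for $X$ a geometric component, for $K$ the image in $\mathsf G^c(\Q_p)$ of the level group, and for $V$ a faithful representation of $\mathsf G^c$. As the level is neat, inertia is unipotent. By \cite[Thms.~1.5 and 5.3.1]{DLLZ}, $V$ is de Rham and $\E(V)$ is the canonical extension of the automorphic connection with its Hodge filtration.

The canonical extension of the tangent bundle is the logarithmic tangent bundle \cite[Prop.~3.4]{Mum}, \cite[\S4]{Har}. In other words, the Kodaira--Spencer map is an isomorphism onto $\E(\Lie\mathsf G^c)/F^0$. At $x$ it factors through the subspace $\g_{\dR}/F^0$, so the tower is versal.
\end{proof}

\subsection{The radius of Tate parameter spaces}
The next lemma shows that convergence cannot be weakened in the last claim of Thm.~\ref{t:main}.(1) whenever $\mathbf H_x$ is unipotent.

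\begin{Lemma}\label{l:converse}
If the monodromy group $H$ of a chart $\D$ is unipotent, then $\D$ is convergent.
\end{Lemma}
\begin{proof}
On the punctured polydisc, $V$ is a successive extension of representations of $G_k$. So $\E(V)$ is a successive extension of trivial connections. As $\D$ is Stein, there is a basis in which $\nabla_\partial=\partial+M(z)$ with $M$ strictly upper triangular. We solve $\partial U=UM(0)-MU$ for a unipotent upper triangular $U$ with $U(0)=1$, one superdiagonal at a time. Each step inverts $\partial$ on series without constant term, and this preserves convergence on the open polydisc. We conclude as in Lemma~\ref{l:small}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:tate}]
(1) We have $\n\cong\Q_p(1)^d$. So $\g$ has exactly $d$ positive weights if and only if $\g^+=\n\otimes C$, if and only if $\h_x=\n$.

On a Tate chart, $H$ is the image of $\iota$. The chart is convergent by Lemma~\ref{l:converse}, and Thm.~\ref{t:main} shows that $\h_x=\n$ and that $\pi_{\HT}$ is constant on $\tilde\D$. Conversely, if $\g^+=\n\otimes C$, then the $R_j$ form a basis of $\g_{\dR}/F^0$. The tower is then versal, and Thm.~\ref{t:versal} gives a Tate chart.

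(2) Let $\D$ be convergent. By Thm.~\ref{t:main} and saturation, $H$ is the image of $\iota$, which we identify with $\Z_p(1)^d$. On a closed polydisc as in \S\ref{s:analytic}, put
\[c(g)=\rho(g)\rho_0(g)^{-1}=\rho(g\,r(g)^{-1})\in H\qquad\text{for }g\in\Pi.\]
This is a cocycle with values in $\Z_p(1)^d$ which vanishes on $\Pi_x$. Its restriction to $\Delta$ is a homomorphism, so it kills the inertia groups of all the divisors $z_j=0$. By purity, $c$ gives a class in $H^1(\Spec A,\Z_p(1))^d$ which is trivial at the origin.

We have $\operatorname{Pic}A=0$ and $A^\times=k^\times\times A_1$, where $A_1=\{u\in A^\times\mid u(0)=1\}$ is $p$-adically complete. By Kummer theory, $c$ is therefore the Kummer cocycle of a unique tuple $(u_1,\dots,u_d)\in A_1^d$, for the roots that take the value $1$ at $\tilde x$. By uniqueness, the $u_j$ for different radii glue to units on $\D$. Their coefficients lie in $k$, as we see on the polydisc of radius $|p|$. A unit on the open unit polydisc with constant term $1$ has integral coefficients, so $u_j\in\O_k\bb z^\times$.

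Thus $q_j=z_ju_j$ are coordinates on all of $\D$. The identity $\rho=c\rho_0$ says that $\rho|_\Delta$ is the Kummer character of $(q_1,\dots,q_d)$. Hence $\tilde\D=\D_\infty^d$, and $\D$ is a Tate chart.
\end{proof}

\begin{Example}\label{ex:modular}
For the modular curve of tame level $N$ prime to $p$, take $K=\GL_2(\Z_p)$ and $V=V_pE$. Then $\g=\mathfrak{sl}_2$ has weights $-1,0,1$. The width $e$ of a cusp divides $N$, so inertia is saturated. On the residue disc of the cusp, the Gauss--Manin connection has a basis with $\nabla\omega=e\,\omega'\,d\log q$ and $\nabla\omega'=0$, see \cite[App.~1]{Kat}. The residue disc is therefore convergent, and by Thm.~\ref{t:tate} it is a Tate chart. On each component, $\pi_{\HT}$ is the line fixed by the inertia group of that component.

The identity $\rho=c\rho_0$ holds on all of $\Pi$, and $G_k$ acts on the Tate module at the cusp as $\Z_p(1)\oplus\Z_p$. So this description is already defined over the completion of $k(\mu_{p^\infty})$. We recover parts (2) and (3) of \cite[Thm.~1.1]{Heu}. Part (1) follows by restricting to the anticanonical locus and dividing by the level subgroups.
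\end{Example}

\begin{thebibliography}{DLLZ2}
\bibitem[Bor]{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem[Bri]{Bri} O.~Brinon, \emph{Repr\'esentations cristallines dans le cas d'un corps r\'esiduel imparfait}, Ann. Inst. Fourier 56 (2006).
\bibitem[CS]{CS} A.~Caraiani, P.~Scholze, \emph{On the generic part of the cohomology of non-compact unitary Shimura varieties}, Ann. of Math. 199 (2024).
\bibitem[Che]{Che} M.~Chen, \emph{Composantes connexes g\'eom\'etriques de la tour des espaces de modules de groupes $p$-divisibles}, Ann. Sci. \'ENS 47 (2014).
\bibitem[DA]{DA} M.~D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. 198 (2023).
\bibitem[Del]{Del} P.~Deligne, \emph{Local behavior of Hodge structures at infinity}, in Mirror Symmetry II, AMS, 1997.
\bibitem[DW]{DW} C.~Deninger, A.~Werner, \emph{Line bundles and $p$-adic characters}, in Number fields and function fields: two parallel worlds, Birkh\"auser, 2005.
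\bibitem[DLLZ]{DLLZ} H.~Diao, K.-W.~Lan, R.~Liu, X.~Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. 36 (2023).
\bibitem[DLLZ2]{DLLZ2} H.~Diao, K.-W.~Lan, R.~Liu, X.~Zhu, \emph{Logarithmic adic spaces: some foundational results}, in $p$-adic Hodge theory, singular varieties, and non-abelian aspects, Springer, 2023.
\bibitem[DMY]{DMY} H.~Diao, Y.~S.~Moon, Z.~Yao, \emph{A $p$-adic monodromy theorem for curves}, arXiv:2609.11106.
\bibitem[Du]{Du} H.~Du, \emph{$p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy}, arXiv:2612.02411.
\bibitem[Epp]{Epp} H.~Epp, \emph{Eliminating wild ramification}, Invent. Math. 19 (1973).
\bibitem[FF]{FF} L.~Fargues, J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).
\bibitem[GLX]{GLX} I.~Gleason, D.~G.~Lim, Y.~Xu, \emph{The connected components of affine Deligne--Lusztig varieties}, arXiv:2208.07195.
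\bibitem[GM]{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem[Har]{Har} M.~Harris, \emph{Functorial properties of toroidal compactifications of locally symmetric varieties}, Proc. London Math. Soc. 59 (1989).
\bibitem[He]{He} T.~He, \emph{Perfectoidness via Sen theory and applications to Shimura varieties}, J. Amer. Math. Soc., doi:10.1090/jams/1060.
\bibitem[Heu]{Heu} B.~Heuer, \emph{Cusps and $q$-expansion principles for modular curves at infinite level}, Doc. Math. 27 (2022).
\bibitem[HK]{HK} S.~Howe, C.~Klevdal, \emph{Admissible pairs and $p$-adic Hodge structures II, III}, arXiv:2308.11064 and arXiv:2603.22610.
\bibitem[Kat]{Kat} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, 1973.
\bibitem[LV]{LV} B.~Lawrence, A.~Venkatesh, \emph{Diophantine problems and $p$-adic period mappings}, Invent. Math. 221 (2020).
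\bibitem[LZ]{LZ} R.~Liu, X.~Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207 (2017).
\bibitem[MW]{MW} S.~Mao, P.~Wu, \emph{Canonical extensions of $p$-adic shtukas on toroidal compactifications of Shimura varieties}, arXiv:2605.30086.
\bibitem[Mor]{Mor} K.~Morita, \emph{Crystalline and semi-stable representations in the imperfect residue field case}, Asian J. Math. 18 (2014).
\bibitem[Mum]{Mum} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).
\bibitem[Ohk]{Ohk} S.~Ohkubo, \emph{The $p$-adic monodromy theorem in the imperfect residue field case}, Algebra Number Theory 7 (2013).
\bibitem[Par]{Par} A.~Partofard, \emph{Perfectoidness of proper Shimura varieties with limpid integral models}, arXiv:2609.33808.
\bibitem[Pet]{Pet} A.~Petrov, \emph{Geometrically irreducible $p$-adic local systems are de Rham up to a twist}, Duke Math. J. 172 (2023); numbering as in arXiv:2012.13372.
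\bibitem[PS]{PS} V.~Pilloni, B.~Stroh, \emph{Cohomologie coh\'erente et repr\'esentations galoisiennes}, Ann. Math. Qu\'ebec 40 (2016).
\bibitem[RC]{RC} J.~E.~Rodr\'iguez Camargo, \emph{Geometric Sen theory over rigid spaces}, arXiv:2205.02016.
\bibitem[Sch]{Sch} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013); corrigendum, ibid. 4 (2016).
\bibitem[Sen]{Sen} S.~Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. 97 (1973).
\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, 1970.
\bibitem[Shi]{Shi} K.~Shimizu, \emph{A $p$-adic monodromy theorem for de Rham local systems}, Compos. Math. 158 (2022).
\bibitem[Vol]{Vol} V.~Vologodsky, \emph{Integrality of instanton numbers}, arXiv:0707.4617.
\end{thebibliography}
\end{document}
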